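# Optimal characterization of multimode Gaussian states by a single homodyne detector

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a universal factor, how many copies are needed to reconstruct an $n$-mode Gaussian state with passive optics and one homodyne detector. For $n\ge2$, trace distance $\varepsilon$, quadrature variances at most $E$ and unit efficiency, the answer is $\Theta(n^5/\varepsilon^2+n^3\ln E)$. Using $k<n$ detectors divides this number by $k^2$. A detection efficiency $\eta$ multiplies the first term by $[1+\Lambda(1-\eta)/\eta]^2$, where $\Lambda$ bounds the squeezing. An explicit adaptive scheme attains these rates, and we prove that no adaptive choice of settings improves on them.

---

*Introduction*—This letter concerns the cost of completely characterizing a Gaussian state when only one quadrature, or only a few, can be recorded from each copy. We give a reconstruction scheme with a finite-sample guarantee and prove that it is optimal in the number of modes, the number of detectors, the accuracy, the energy and the detection efficiency.

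Gaussian states are basic resources of continuous-variable quantum technology, and their covariance matrix (CM) fixes their purity and entanglement. D'Auria *et al.* [1] measured the whole CM of two entangled beams by sending six combinations of them to one homodyne detector, following the proposal of Ref. [2] (see also Ref. [3]). One local oscillator suffices in principle for any number of modes [4], and single-homodyne reconstruction has recently been developed for multimode CMs [5]. In these schemes the settings are fixed in advance, and the number of copies needed for a given error in the state was left open.

That question has been studied for receivers that detect all the modes. Let $E$ bound the quadrature variances and let $\varepsilon$ be the error in trace distance. For $n\ge2$ modes, nonadaptive single-copy Gaussian measurements need $\Theta(n^3E^2/\varepsilon^2)$ copies [6], so every scheme with fixed settings pays a factor $E^2$. Bittel *et al.* [7] reach $O(n^3/\varepsilon^2)$ plus a term doubly logarithmic in $E$, using adaptively squeezed ancillas and $2n$ detectors. Gaussian measurements in general need $\Omega(n^3/\varepsilon^2)$ [8] and $\Omega(\ln\ln E)$ [9] copies, whereas collective non-Gaussian measurements need only $\Theta(n^2/\varepsilon^2)$ [10]. In classical statistics, estimating a $d$-dimensional covariance from random $k$-dimensional projections costs an extra factor $(d/k)^2$ [11]. That result concerns nonadaptive projections and absolute errors, which do not control the trace distance uniformly in the squeezing. To our knowledge, the optimal cost for a limited number of homodyne detectors has not been determined.

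Here we determine it. For ideal detectors, adapting the settings lowers the energy cost from $E^2$ to an additive $\ln E$, with one detector and no squeezed ancilla. We also show that the $\ln\ln E$ scaling is out of reach for a single detector, and even for $n$ of them when $n\ge3$. The main tool is a matrix Hardy inequality that limits how fast the Fisher information of the posterior can grow. We first define the model and state the result, then describe the reconstruction, prove the lower bounds, and return to the bipartite setting of Ref. [1].

*Detection scheme*—Let $\boldsymbol R=(x_1,y_1,\dots,x_n,y_n)$ be the canonical operators, with symplectic form $\Omega$ and vacuum CM $\frac12\mathbb 1$. A scalar added to or compared with a matrix stands for a multiple of the identity. We write $\|\cdot\|$ and $\|\cdot\|_1$ for the operator and trace norms, $D(\varrho,\varrho')=\frac12\|\varrho-\varrho'\|_1$, and $c,C$ for positive universal constants.

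The unknown Gaussian state $\varrho$ has an arbitrary mean $m$ and a CM obeying

$$\frac1{2\Lambda}\le\sigma\le E,\qquad E\ge2,\quad 1\le\Lambda\le2E. \tag{1}$$

By the uncertainty relation, $\Lambda=2E$ places no restriction on the squeezing.

Each copy passes through a passive linear network, possibly with vacuum ancillas, and $k$ outputs are homodyned with known efficiency $\eta\in(0,1]$. The setting for a copy is chosen before that copy is measured. It may be random and may depend on all outcomes from earlier copies. Define

$$\kappa=\frac{1-\eta}{2\eta},\qquad \tau=\sigma+\kappa,\qquad \Gamma=1+\Lambda\frac{1-\eta}{\eta}.$$

Equation (1) gives $\Gamma/(2\Lambda)\le\tau\le\Gamma\sigma$.

After division by $\sqrt\eta$, the outcome is normal with mean $U^Tm$ and covariance $U^T\tau U+(1-U^TU)/(2\eta)$. Here the $2n\times k$ matrix $U$ describes the network, and $U^TU\le1$. Every such outcome can be simulated from a sample of

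$$\mathcal N(U^Tm,\;U^T\tau U) \tag{2}$$

for some $U$ with orthonormal columns. In the lower bounds we grant the experimenter Eq. (2) for every such $U$.

Conversely, Eq. (2) can be realized for any $U$ with at most $k$ columns and $U^T\Omega U=0$. An orthonormal basis of its range defines the $x$ quadratures of orthogonal modes. A passive network routes these to the detectors, and the outcomes are then combined linearly. For $k=1$ every $U$ is allowed.

Let $N_*$ be the smallest number of copies with which some scheme returns a state $\hat\varrho$ satisfying $D(\varrho,\hat\varrho)\le\varepsilon$ with probability at least $2/3$, for every $\varrho$ obeying Eq. (1). Our main result is the following.

*There is a universal $\varepsilon_0>0$ such that, for $0<\varepsilon\le\varepsilon_0$, $n\ge2$, $1\le k\le n$ and $(n,k)\ne(2,2)$,*

$$N_*=\Theta\!\left[\frac{n^2}{k^2}\left(\frac{\Gamma^2n^3}{\varepsilon^2}+n\ln E\right)\right], \tag{3}$$

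*with constants independent of $n,k,\varepsilon,E,\Lambda$ and $\eta$.*

For $n=k=1$ and $n=k=2$, the upper bound and the first term of the lower bound still hold. We do not prove the logarithmic lower bound in these two cases.

*Reconstruction method*—The scheme keeps a guess $\Theta>0$ for the shape of $\tau$ and measures in a frame where this guess is the identity. Repeated whitening of this kind is used in private covariance estimation [12] and in the unsqueezing protocol of Ref. [7]. Here it acts only on the choice of quadratures.

By Williamson's theorem there is a matrix $S=(S_1,\dots,S_n)$, with $2n\times2$ blocks $S_i$, such that

$$S^T\Theta S=1,\qquad S_i^T\Omega S_j=0\quad(i\ne j).$$

For any unit vectors $u_i\in\mathbb R^2$, the quadratures $u_i^TS_i^T\boldsymbol R$ therefore commute. One *round* estimates $X=S^T\tau S$ as follows.

Split the indices $1,\dots,n$ into at most $6n/k$ groups of size at most $\max(1,\lfloor k/2\rfloor)$. Perform $M$ trials for each group and for each pair of groups. In a trial, draw independent uniform unit vectors $u_i$ and measure the corresponding quadratures on two copies. The difference of the outcomes, divided by $\sqrt2$, gives centered normal variables $q_i$ with covariances $u_i^TX_{ij}u_j$.

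For a group $A$ let $z_A=\bigoplus_{i\in A}q_iu_i$. The single-trial estimators are

$$\hat X_{AA}=4z_Az_A^T-\bigoplus_{i\in A}q_i^2\,\mathbb 1_2,\qquad \hat X_{AA'}=4z_Az_{A'}^T\quad(A\ne A'). \tag{4}$$

When $k=1$, the groups are single indices and a pair $i,j$ cannot be measured jointly. We then measure the one quadrature whose outcome is $q_i+q_j$, and use $\hat X_{ij}=2(q_i+q_j)^2u_iu_j^T$.

All these estimators are unbiased. This follows from the vanishing of the odd moments of $u$, from $\mathbb E\,uu^T=\frac12$, and from

$$\mathbb E\,(u^TX_{ii}u)\,uu^T=\frac{2X_{ii}+\mathrm{Tr}X_{ii}}{8}.$$

Averaging over trials gives a symmetric matrix $\hat X$, at a cost of at most $72Mn^2/k^2$ copies.

To bound the error, fix a unit vector $v=\bigoplus_Av_A$. Given the $u_i$, the variable $v_A^Tz_A$ is normal with variance at most $\|X\|\,|v_A|^2$. Hence each single-trial term $v_A^T\hat X_{AA'}v_{A'}$ has subexponential norm at most $C\|X\|\,|v_A||v_{A'}|$. The same bound holds for $A=A'$ and for the $k=1$ estimator.

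The trials are independent and $\sum_{A,A'}|v_A|^2|v_{A'}|^2=1$. Bernstein's inequality, with a union bound over a $\frac14$-net of at most $9^{2n}$ unit vectors [13], gives

$$\Pr\big[\|\hat X-X\|>\delta\|X\|\big]\le2\cdot9^{2n}e^{-cM\delta^2}\le\frac1{30} \tag{5}$$

for $\delta\le1$ and $M=\lceil Cn/\delta^2\rceil$.

We start from $\Theta=1$ and run rounds with $\delta=1/30$. After each round we update

$$\Theta\;\to\;S^{-T}FS^{-1},\qquad F=\hat X+2\|\hat X\|.$$

Let $\chi$ be the condition number of $X$. The next matrix $X$ has the spectrum of $F^{-1}X$; call its condition number $\chi'$.

Whatever the data, the spectrum of $F$ lies in $[\|\hat X\|,3\|\hat X\|]$, so $\chi'\le3\chi$. Now suppose that the error in Eq. (5) is within its bound, and normalize $\|X\|=1$. Then $X+1.9\le F\le X+2.1$, so $\chi'\le(1+2.1\chi)/2.9$. Combining the two cases,

$$\mathbb E[\chi'\mid\text{past}]\le\frac{1+2.1\chi}{2.9}+\frac{3\chi}{30}\le\frac56\chi+\frac12 .$$

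Initially $\chi\le2\Lambda E\le4E^2$. After $\lceil11\ln2E\rceil$ rounds we have $\mathbb E\chi\le4$, so $\chi\le40$ with probability at least $9/10$. Failed rounds are absorbed in this average, and no union bound over rounds is needed.

Fix a relative accuracy $\alpha\le1$, put $\beta=\alpha/(4\Gamma)$, and run one last round with $\delta=\beta/40$. If $\chi\le40$ and this round succeeds, $\hat\tau=S^{-T}\hat XS^{-1}$ obeys $(1-\beta)\tau\le\hat\tau\le(1+\beta)\tau$. Set

$$\hat\sigma=\frac{\hat\tau}{1-\beta}-\kappa .$$

Then $0\le\hat\sigma-\sigma\le4\beta\tau\le4\beta\Gamma\sigma$. Thus, with probability at least $13/15$,

$$\sigma\le\hat\sigma\le(1+\alpha)\sigma,\qquad\text{using}\quad O\!\left[\frac{n^3}{k^2}\left(\frac{\Gamma^2}{\alpha^2}+\ln E\right)\right]\ \text{copies}. \tag{6}$$

On this event $\hat\sigma$ is automatically a physical CM.

To estimate the mean, measure each of the $2n$ components of $S^T\boldsymbol R$ on $M'$ copies. For $\chi\le40$, the error $e=\hat m-m$ satisfies

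$$\mathbb E\,e^T\sigma^{-1}e\le\Gamma\,\mathbb E\,e^T\tau^{-1}e\le\frac{80n\Gamma}{M'}.$$

With $M'=\lceil1600n\Gamma/\varepsilon^2\rceil$ we get $e^T\sigma^{-1}e\le\varepsilon^2/2$ with probability at least $9/10$.

Finally we use the perturbation bound of Ref. [7] (Theorem 8). In our units, and for $\hat\sigma\ge\sigma$, it implies that the Gaussian state $\hat\varrho$ with moments $(\hat m,\hat\sigma)$ satisfies

$$D(\varrho,\hat\varrho)\le\sqrt{\tfrac12e^T\sigma^{-1}e}+\frac{1+\sqrt3}{4}\,\mathrm{Tr}\big[\sigma^{-1}(\hat\sigma-\sigma)\big].$$

For $\alpha=\varepsilon/(3n)$ each term is at most $\varepsilon/2$. The total failure probability is below $1/3$. This proves the upper bound in Eq. (3).

*Information in the homodyne record*—Both lower bounds use one family of states. Take $r\le s$ with $s\ge3$ and $r+s\le2n$. Let $G_0$ and $\Pi$ consist of $s$ and $r$ distinct columns of $\mathbb 1_{2n}$, with no column in common. For a real $r\times s$ matrix $Z$, let $\varrho_Z$ be the centered Gaussian state with CM

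$$\sigma_Z=\sigma_0+\gamma\,G_ZG_Z^T,\qquad G_Z=G_0+\Pi Z. \tag{7}$$

This is a fixed physical state with classical noise added in an unknown subspace. We will choose $\sigma_0$ and $\gamma$ so that Eq. (1) holds whenever $\|Z\|\le4$.

Draw the entries of $Z$ independently from $\mathcal N(0,1/s)$. The standard bound $\mathbb E\|Z\|\le2$ and Gaussian concentration [13] give

$$\Pr[\|Z\|>4]\le e^{-6},\qquad \mathbb E\|G_Z\|^2=1+\mathbb E\|Z\|^2\le6 .$$

Consider any scheme that reaches accuracy $\varepsilon$ with probability $2/3$ using $N$ copies. Let $\hat Z$ minimize $D(\varrho_{Z'},\hat\varrho)$ over $\|Z'\|\le4$. By the triangle inequality, the event

$$\mathcal A=\{\|Z\|\le4,\ D(\varrho_Z,\varrho_{\hat Z})\le2\varepsilon\}$$

has probability at least $1/2$. We will also use the matrix $Y=\Pi^T-\hat ZG_0^T$, which satisfies

$$YG_Z=Z-\hat Z,\qquad YG_{\hat Z}=0,\qquad\|Y\|^2\le17. \tag{8}$$

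Let $H_t$ be the record after $t$ copies, including all the internal randomness of the scheme. Define the posterior score and an $r\times r$ Fisher matrix by

$$\Xi_t=\nabla_Z\ln p(Z|H_t),\qquad J_t=\mathbb E\big[\Xi_t\Xi_t^T\,\big|\,H_t\big].$$

Initially $\Xi_0=-sZ$ and $J_0=s^2\mathbb 1_r$. A scalar posterior Fisher information was tracked in Ref. [9] to obtain the $\ln\ln E$ bound. We need two facts about the matrix $J_t$.

The first describes its growth. Given $H_t$, the next setting $U$ is fixed, and the outcome is centered normal with covariance

$$\Sigma=U^T(\sigma_0+\kappa)U+WW^T,\qquad W=\sqrt\gamma\,U^TG_Z=W_0+B^TZ,$$

where $B=\sqrt\gamma\,\Pi^TU$ and $W_0=\sqrt\gamma\,U^TG_0$. Write the outcome as $\Sigma^{1/2}g$, with $g$ standard normal. Differentiating the log-likelihood at fixed outcome gives

$$\Xi_{t+1}-\Xi_t=B\,\Sigma^{-1/2}(gg^T-1)\,\Sigma^{-1/2}W .$$

This increment has zero mean given $Z$ and $H_t$. Put $Q=\Sigma^{-1/2}WW^T\Sigma^{-1/2}$, so that $0\le Q\le1$. Wick's theorem gives

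$$\mathbb E\,(gg^T-1)Q(gg^T-1)=Q+\mathrm{Tr}\,Q\le(k+1)\|Q\| .$$

By the tower property,

$$\mathbb E[J_{t+1}|H_t]\le J_t+(k+1)\,\mathbb E\big[\|Q\|\,B\Sigma^{-1}B^T\,\big|\,H_t\big]. \tag{9}$$

The second fact is a matrix Hardy inequality. Let $1\le l\le s-2$. Let $B$, $W_0$ and $K>0$ be any matrices of sizes $r\times l$, $l\times s$ and $l\times l$ determined by $H_t$. Set $W=W_0+B^TZ$ and $\Sigma=K+WW^T$. Then

$$B\;\mathbb E\big[\Sigma^{-1}\big|H_t\big]\,B^T\le\frac{J_t}{(s-l-1)^2}. \tag{10}$$

The proof uses a vector field of the kind that appears in matrix Stein estimation [14]. Fix $v\in\mathbb R^r$, put $a=B^Tv$, and define

$$f(Z)=v\,a^T\Sigma^{-1}W .$$

Let $w_j$ be the $j$th column of $W$. Moving the $j$th column of $Z$ along $v$ changes $w_j$ at rate $a$, and $\Sigma$ at rate $aw_j^T+w_ja^T$. Hence

$$\begin{aligned}
\operatorname{div}f&=\sum_{j=1}^s\Big[a^T\Sigma^{-1}a\,\big(1-w_j^T\Sigma^{-1}w_j\big)-\big(a^T\Sigma^{-1}w_j\big)^2\Big]\\
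&\ge(s-l-1)\,a^T\Sigma^{-1}a .
\end{aligned}$$

Here we used $\mathrm{Tr}[\Sigma^{-1}WW^T]\le l$ and $|W^T\Sigma^{-1}a|^2\le a^T\Sigma^{-1}a$.

We may integrate by parts against the posterior. Indeed, $f$ and its derivatives are bounded, and the posterior is a Gaussian times a bounded smooth likelihood whose score grows at most polynomially. With all expectations conditional on $H_t$,

$$\begin{aligned}
(s-l-1)\,\mathbb E\,a^T\Sigma^{-1}a&\le\mathbb E\operatorname{div}f=-\mathbb E\,v^T\Xi_tW^T\Sigma^{-1}a\\
&\le\big(v^TJ_tv\big)^{1/2}\big(\mathbb E\,a^T\Sigma^{-1}a\big)^{1/2}.
\end{aligned}$$

This is Eq. (10). Taking $l=1$ also shows that $J_t>0$.

*Lower bounds*—We begin with the energy term. In Eq. (7) choose

$$\sigma_0=\tfrac12,\qquad\gamma=E/34,\qquad r=\lfloor n/2\rfloor,\qquad s=2n-r .$$

Equation (1) holds for $\|Z\|\le4$. For the stated range of $n$ and $k$ we have $r\ge n/3$ and $s-k-1\ge n/4$.

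Since $\|Q\|\le1$, Eq. (9) gives $\mathbb E[J_{t+1}|H_t]\le J_t+\Delta_t$, where

$$\Delta_t=(k+1)\,B\,\mathbb E[\Sigma^{-1}|H_t]\,B^T .$$

This matrix has rank at most $k$. Equation (10) with $l=k$ therefore implies

$$\mathrm{Tr}\big[J_t^{-1}\Delta_t\big]\le\frac{k(k+1)}{(s-k-1)^2}.$$

The function $\Psi(J)=(\det J)^{1/r}$ is concave and monotone on positive matrices. By Jensen's inequality and the arithmetic–geometric mean inequality,

$$\mathbb E[\Psi(J_{t+1})|H_t]\le\Psi(J_t)\left(1+\frac{\mathrm{Tr}[J_t^{-1}\Delta_t]}{r}\right)\le\Psi(J_t)\left(1+\frac{96k^2}{n^3}\right).$$

Iterating, and using $\lambda_{\min}\le\Psi$, we obtain

$$\mathbb E\,\lambda_{\min}(J_N)\le s^2e^{96Nk^2/n^3}. \tag{11}$$

Success requires this eigenvalue to be large. For a unit vector $v$, consider the quadrature $u^T\boldsymbol R$ with $u=Y^Tv$. By Eq. (8), its variance is $|u|^2/2$ in $\varrho_{\hat Z}$ and $|u|^2/2+\gamma|(Z-\hat Z)^Tv|^2$ in $\varrho_Z$.

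Two centered normal laws whose variances differ by a factor of at least 2 are more than $0.16$ apart in total variation. For $\varepsilon\le0.08$, the event $\mathcal A$ thus forces

$$\gamma|(Z-\hat Z)^Tv|^2\le|u|^2/2<9\qquad\text{for every unit }v .$$

Let $v$ be an eigenvector of $J_N$ with least eigenvalue. Apply Eq. (10) with $l=1$, $K=1$, $B=\sqrt\gamma\,v$ and $W=\sqrt\gamma\,v^T(Z-\hat Z)$. It yields

$$\frac{\gamma}{10}\Pr[\mathcal A|H_N]\le\frac{\lambda_{\min}(J_N)}{(s-2)^2}.$$

Now average over $H_N$ and use Eq. (11) together with $s/(s-2)\le3$. The result is

$$N\ge\frac{n^3}{96k^2}\,\ln\frac{E}{6120}. \tag{12}$$

We turn to the accuracy term, assuming first that $n\ge4$. As in Refs. [8,15], the hard instances are weakly excited states; we squeeze them to expose the effect of losses. Choose

$$\sigma_0=\bigoplus_{i=1}^n\mathrm{Diag}\Big[\frac1{2\Lambda},\frac\Lambda2\Big],\qquad\gamma=\frac{\gamma_0}{\Lambda},\qquad\gamma_0=\frac1{17n}.$$

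Take $r=\lfloor n/4\rfloor$ and $s=n-r$, and let $G_0$ and $\Pi$ select only $x$ quadratures. Equation (1) again holds for $\|Z\|\le4$. Also $r\ge n/7$ and $s-r-1\ge n/4$.

Since $\Sigma\ge\Gamma/(2\Lambda)$ and $U$ has orthonormal columns,

$$\|Q\|\le\frac{2\gamma_0\|G_Z\|^2}{\Gamma},\qquad\mathrm{Tr}\big[B\Sigma^{-1}B^T\big]\le\frac{2k\gamma_0}{\Gamma}.$$

Taking the trace of Eq. (9) and summing over $t$ gives

$$\mathbb E\,\mathrm{Tr}J_N\le rs^2+\frac{48Nk^2\gamma_0^2}{\Gamma^2}\le n^3+\frac{Nk^2}{n^2\Gamma^2}. \tag{13}$$

To relate $D$ to $Z$, undo the common squeezing, which is unitary and preserves $D$. The state $\varrho_Z$ becomes a mixture of coherent states with real amplitudes $\sqrt{\gamma_0/2}\,G_Z\xi$, where $\xi\in\mathbb R^s$ is standard normal. Identify the $i$th one-photon state with the $x_i$ coordinate. A Gaussian integral then gives the one-photon block of the state as $P_Z=G_ZL_ZG_Z^T$, with

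$$L_Z=\frac{\gamma_0}{2}\,\frac{(1+\gamma_0G_Z^TG_Z)^{-1}}{\sqrt{\det(1+\gamma_0G_Z^TG_Z)}} .$$

For $\|Z\|\le4$ we have $\gamma_0\mathrm{Tr}[G_Z^TG_Z]\le1$, so $L_Z\ge\gamma_0e^{-1/2}/4\ge\gamma_0/7$. Equation (8) and $G_Z^TG_0=1$ give

$$Y(P_Z-P_{\hat Z})G_0=(Z-\hat Z)L_Z .$$

On $\mathcal A$ we have $\|P_Z-P_{\hat Z}\|_1\le4\varepsilon$, and hence

$$\|Z-\hat Z\|_1\le\frac{28\sqrt{17}\,\varepsilon}{\gamma_0}\le2000\,n\varepsilon .$$

Apply Eq. (10) with $l=r$, $B=1$, $W=Z-\hat Z$ and $K=\zeta^2$, where $\zeta>0$. Convexity in the singular values of $W$ gives

$$\mathrm{Tr}\,(\zeta^2+WW^T)^{-1}\ge\frac{r}{(\zeta+\|W\|_1/r)^2}.$$

Take the trace of Eq. (10), average, keep only the event $\mathcal A$, and let $\zeta\to0$. With Eq. (13) this gives

$$\frac{r^3(s-r-1)^2}{2\,(2000\,n\varepsilon)^2}\le n^3+\frac{Nk^2}{n^2\Gamma^2}.$$

The left side is at least $cn^3/\varepsilon^2$. For a sufficiently small universal $\varepsilon_0$ and $\varepsilon\le\varepsilon_0$, we conclude that

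$$N\ge c\,\frac{\Gamma^2n^5}{k^2\varepsilon^2}. \tag{14}$$

For $n\le3$, two states suffice: the state with CM $\sigma_0$ above, and the one whose $x_1$ variance is larger by a factor $1+b$, with $b=C\varepsilon\le1$. For large enough $C$, their $x_1$ distributions are more than $2\varepsilon$ apart in total variation, so a successful scheme distinguishes them with probability $2/3$.

In any setting, the two outcome covariances differ by a rank-one term of relative size at most $b/\Gamma$. Each copy therefore contributes a relative entropy of at most $b^2/(4\Gamma^2)$. The chain rule and Pinsker's inequality give $N\ge c\Gamma^2/\varepsilon^2$, which is Eq. (14) for these $n$.

If $E\ge6120^2$, the right side of Eq. (12) is at least $cn^3k^{-2}\ln E$. For smaller $E$, this term is dominated by Eq. (14). The proof of Eq. (3) is complete.

*Bipartite states and other consequences*—For two polarization modes, the wave plates, polarizing beam splitter and local-oscillator phase of Ref. [1] can select any quadrature. Our scheme with $n=2$ and $k=1$ thus needs the same optical elements, with feedback on their settings. Its optimal cost is

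$$N_*=\Theta\big(\Gamma^2/\varepsilon^2+\ln E\big).$$

At unit efficiency this replaces the $\Omega(E^2/\varepsilon^2)$ cost that Ref. [6] implies for any predetermined settings.

Equation (6) also certifies the quantities studied in Ref. [1]. The minimum symplectic eigenvalue of a positive matrix $\sigma$ equals $\max\{\nu:\sigma+i\nu\Omega\ge0\}$, so it is monotone and homogeneous in $\sigma$. Partial transposition preserves matrix order. On the event in Eq. (6), the logarithmic negativity $E_{\mathcal N}$ and the purity $\mu$ of a two-mode state therefore obey

$$E_{\mathcal N}(\hat\sigma)\le E_{\mathcal N}(\sigma)\le E_{\mathcal N}(\hat\sigma)+\alpha,\qquad\mu(\hat\sigma)\le\mu(\sigma)\le(1+\alpha)^2\mu(\hat\sigma).$$

The reconstructed entanglement is then a lower bound on the true one, however strong the squeezing.

Equation (3) shows how much efficiency is needed. Losses cost only a constant factor when $1-\eta=O(1/\Lambda)$. At fixed $\eta<1$ the cost grows as $\Lambda^2$, and no passive scheme avoids this.

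For $\eta=1$, our lower bounds also cover arbitrary Gaussian unitaries and Gaussian ancillas placed before the $k$ detectors, since the outcomes can still be simulated from Eq. (2). For $n\ge3$, the doubly logarithmic energy dependence of Ref. [7] is therefore impossible with $n$ or fewer detectors in this model, even with unlimited squeezing. On the other hand, $n$ ideal detectors and passive optics already attain the $n^3/\varepsilon^2$ limit for Gaussian measurements [8] whenever $\ln E=O(n^2/\varepsilon^2)$.

*Conclusion*—We have found the optimal number of copies for the complete characterization of a multimode Gaussian state by one homodyne detector, or by $k$ of them, including the effect of nonunit efficiency. The optimal scheme uses passive optics and elementary matrix operations on the data, and its estimate gives one-sided bounds on entanglement and purity.

The analysis assumes that the state is Gaussian, that $\eta$ is known and that settings are applied exactly. We have not optimized the constants, including $\varepsilon_0$. Finite phase resolution and feed-forward between detectors acting on the same copy remain to be treated, as does the logarithmic lower bound for $n=k\le2$.
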